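# Coefficientwise Backward Stable Solution of Polynomial Eigenvalue Problems by Unitary plus Low-Rank Models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a randomized algorithm for all $dk$ eigenpairs of a $k\times k$ matrix polynomial of degree $d$. Every computed pair has a small backward error relative to the norm of each separate coefficient, and the computed eigenvalues match, one to one, those of a single nearby polynomial. Nothing is assumed about the sizes or the conditioning of the coefficients. Such stability results were available for quadratic problems, and for higher degrees only under additional hypotheses. The method covers the spectrum by tiles and, on each tile, embeds the polynomial in a small, well scaled unitary plus rank-$k$ matrix. A random modification of the coefficients makes the local spectra agree, so that normwise stability on the local matrices yields coefficientwise stability for the polynomial. The modification can preserve real, symmetric, Hermitian, $*$-even and palindromic structure. Up to logarithmic factors the cost is $O(dk^3)$, or $O(dk^\omega)$ with fast matrix multiplication.

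## 1. Introduction

The polynomial eigenvalue problem asks for the pairs $(\lambda,x)$, $x\ne0$, such that $P(\lambda)x=0$, where
$$P(z)=A_0+A_1z+\dots+A_dz^d,\qquad A_j\in\mathbb C^{k\times k}.$$
The coefficients often carry different physical units, and their norms can differ by many orders of magnitude. The accepted measure of quality is therefore Tisseur's backward error [19],
$$\operatorname{be}(\lambda,x)=\frac{\|P(\lambda)x\|}{\|x\|\sum_j|\lambda|^j\|A_j\|}.$$
It is the least $\varepsilon$ for which $(\lambda,x)$ becomes exact under perturbations with $\|\Delta A_j\|\le\varepsilon\|A_j\|$ for every $j$.

The standard approach is to linearize. Block companion matrices are unitary plus rank $k$, and this structure leads to eigensolvers of cost $O(d^2k^3)$ [2, 4, 5]. In particular, Bevilacqua, Del Corso and Gemignani [4] write such a matrix as a product $LFR$. The factors $L$ and $R$ are products of $k$ unitary Hessenberg matrices, and $F$ departs from a unitary matrix only in its first $k$ rows. However, the backward errors guaranteed for linearizations are relative to the *largest* coefficient. With unit roundoff $u$, an error of this kind in $z^2+u^{-2}z+1$ may change the outer coefficients by $u^{-1}$ and destroy both roots.

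Much work has gone into closing this gap. Linearization gives small values of $\operatorname{be}$ when the coefficient norms are comparable [12]. Scaling by tropical roots helps for eigenvalues close to those roots, and this closeness is guaranteed when certain coefficients are well conditioned [11, 16]. Zeng and Su [22] obtained a backward stable algorithm for $d=2$. For general degree, Van Barel and Tisseur [20, 21] proposed solvers that perform very well in experiments. The stability proof in [20] concerns scalar polynomials and assumes that the QZ algorithm has a graded backward error. For scalar polynomials there is also the fast method of Imbach and Moroz [13]. To our knowledge, no algorithm has been proved to return a complete set of eigenpairs with small $\operatorname{be}$ for all matrix polynomials of degree $d\ge3$.

The difficulty is completeness. One can solve the problem under many scalings and keep the good pairs from each run. But each run solves a different perturbed problem. When the coefficients are ill conditioned, two runs need not even agree on the number of eigenvalues in a region.

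Here we give an algorithm that overcomes this difficulty. Put $N=dk$. Theorem 5.2 states that, with high probability, it returns $N$ pairs such that:

- each has $\operatorname{be}\le u\cdot\operatorname{poly}(N,\log u^{-1})$;
- the eigenvalues match those of one coefficientwise nearby polynomial, with multiplicities.

With a constant multiple of the number of digits, the computed eigenvalues are also the exact spectrum of one polynomial that is close to $P$ in the min-max sense of [20]. The construction has three ingredients.

1. A covering of the spectrum by tiles adapted to the Newton polygon, whose number is nearly linear in $d$. This is a matrix version of the piecewise approximations of Moroz [15] and Imbach and Moroz [13].
2. An embedding of each local expansion in a matrix in $LFR$ format with bounded low-rank part. As in [4], everything non-unitary is confined to $k$ rows. Here the unitary factor controls the resolvent of the local matrix, and so turns normwise errors into errors in $P$.
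3. A random modification of the coefficients, which makes all local problems agree along the tile boundaries. Random regularization of eigenvalue problems is developed in [3] for matrices and in [10] for pencils. Our estimate uses fractional moments in the manner of Aizenman and Molchanov [1].

Section 2 constructs the local models, and Section 3 studies the random modification. Section 4 gives the algorithm and its cost. Section 5 proves the error bounds, and Section 6 lists what remains open.

Throughout, $\|\cdot\|$ is the spectral norm and $\mathrm i$ is the imaginary unit. We use floating point arithmetic without overflow or underflow. The exponential function and Gaussian samples are available to accuracy $O(u)$, and the analysis refers to the exact samples. Logarithms of scales are held in fixed point, with as many integer bits as the exponents require.

## 2. Unitary plus Rank-$k$ Models of a Matrix Polynomial

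We assume $d\ge1$ and $A_0,A_d\neq0$, since a vanishing outer coefficient only contributes $k$ zero or infinite eigenvalues. The coefficients, and $P$ itself, may be singular.

### 2.1. Tiles Adapted to the Newton Polygon

Put $a_j=0$ if $A_j=0$. Otherwise choose $a_j$ with integer logarithm and $\|A_j\|_F\le a_j\le4\|A_j\|_F$. Then
$$\|A_j\|\le a_j\le4\sqrt k\,\|A_j\|. \tag{2.1}$$
The function
$$\varphi(\rho)=\max_j(\log a_j+j\rho)$$
is convex and piecewise linear, with integer slopes increasing from $0$ to $d$. It has at most $d$ breakpoints, which are the logarithms of the tropical roots. We write $z=e^s$, with $s$ on the cylinder $\mathbb C/2\pi\mathrm i\mathbb Z$, and set
$$t(s)=e^{\varphi(\operatorname{Re}s)}=\max_ja_j|z|^j.$$

**Definition 2.1 (Tiling).** Let $D\ge1$ and $\xi,\vartheta\in[0,1)$.

1. Start from the intervals $[\xi+m,\xi+m+1)$, $m\in\mathbb Z$, that contain a point within distance $D$ of a breakpoint.
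2. For an interval with centre $\rho$ and length $h$, let $\nu$ be the total jump of $\varphi'$ in $[\rho-8h,\rho+8h]$. Bisect the interval if $h\nu>1$, and repeat with its halves.
3. For each final interval $I$, cut the strip $\{\operatorname{Re}s\in I\}$ along the lines $\operatorname{Im}s=2\pi(\vartheta+mh/8)$. The resulting $8/h$ rectangles are called *tiles*.

**Lemma 2.2.** There are $O(d(D+\log d))$ tiles, and every final interval has length $h>1/(2d)$. If $\rho$ is its centre and $\mu$ is a one-sided slope of $\varphi$ at $\rho$, then
$$a_je^{j\rho-\varphi(\rho)}\le e^{8-8h|j-\mu|},\qquad 0\le j\le d. \tag{2.2}$$

*Proof.* Since $\nu\le d$, an interval with $h\le1/d$ is never bisected. There are $O(dD)$ initial intervals, each giving 8 tiles if it is final.

A breakpoint contributes to $\nu$ for at most 17 intervals of length $h$. Hence at most $17dh$ intervals of that length are bisected, and their final halves give $O(d)$ tiles. There are $O(1+\log d)$ possible lengths, which proves the count.

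For a final interval and $|x|\le8h$ we have
$$\log a_j+j(\rho+x)\le\varphi(\rho+x)\le\varphi(\rho)+\mu x+8h\nu\le\varphi(\rho)+\mu x+8 .$$
Taking $x=\pm8h$ gives (2.2). ∎

### 2.2. Local Expansions

Let $\widehat P(z)=\sum_j\widehat A_jz^j$ be any polynomial with $\|\widehat A_j\|\le2a_j$. Fix a tile with centre $s_0$, and let $\rho,h,\mu$ be as in Lemma 2.2. In the variable $\zeta$ given by $s=s_0+2h\zeta$, the tile lies in the disc $|\zeta|\le1/3$. With $\kappa=4e^8(d+1)$, define
$$\Phi(\zeta)=\kappa^{-1}e^{-\varphi(\rho)-2h\mu\zeta}\,\widehat P(e^{s})
=\kappa^{-1}\sum_j\widehat A_j\,e^{js_0-\varphi(\rho)}\,e^{2h(j-\mu)\zeta}.$$
Convexity gives $\varphi(\rho)+\mu\operatorname{Re}(2h\zeta)\le\varphi(\operatorname{Re}s)$. Therefore, for every vector $x$,
$$\|\Phi(\zeta)^{-1}\|\le\kappa\,t(s)\,\|\widehat P(e^s)^{-1}\|,\qquad
\|\widehat P(e^s)x\|\le\kappa\,t(s)\,\|\Phi(\zeta)x\|. \tag{2.3}$$

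By (2.2), $\|\Phi(\zeta)\|\le1/2$ for $|\zeta|\le2$. The Taylor coefficients
$$\Phi_l=\kappa^{-1}\sum_j\widehat A_j\,e^{js_0-\varphi(\rho)}\,\frac{(2h(j-\mu))^l}{l!} \tag{2.4}$$
thus satisfy $\|\Phi_l\|\le2^{-l-1}$.

Fix $\eta=2^{-p}$ with $p\ge28$. The $j$th term in (2.4) has norm at most $e^{-6h|j-\mu|}/(2d+2)$. Discarding the terms with $|j-\mu|>p/h$ therefore changes $\Phi_l$ by at most $\eta/2$.

The centres of the $8/h$ tiles of a strip are equally spaced. For each $l$, the remaining sums for the whole strip are obtained by collecting the indices $j$ modulo $8/h$ and applying one FFT to each matrix entry. The terms have total norm at most $1/2$, so the rounding error is at most $u$ times a fixed polynomial in $d,k,p$.

For $u\le\eta/(dkp)^{O(1)}$ we thus obtain matrices $\Psi_l$ with $\|\Psi_l-\Phi_l\|\le\eta$ for $0\le l<p$. The cost is $O(p(p+\log d)k^2)$ operations per tile.

### 2.3. The Embedding

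The leading coefficient of the truncated expansion is tiny and may be singular. We therefore add one more term, which enlarges the linearization by $k$ rows and columns:
$$\Psi(\zeta)=\zeta^pI_k+\sum_{l<p}\Psi_l\zeta^l.$$
On $|\zeta|\le1/2$ the new term contributes at most $\eta$, the coefficient errors at most $2\eta$, and the Taylor remainder at most $\eta$. Hence
$$\|\Psi(\zeta)-\Phi(\zeta)\|\le4\eta,\qquad|\zeta|\le1/2. \tag{2.5}$$

Let $Z$ be the unitary block cyclic shift of order $pk$, with identity blocks on the subdiagonal and in the upper right corner. Put $E_1=[I_k,0,\dots,0]^T$. The block companion matrix of $\Psi$ is
$$M=Z+E_1W^H,\qquad W^H=-[\Psi_{p-1},\dots,\Psi_1,\Psi_0+I_k].$$
We call $M$ the *model* of the tile. It has the $LFR$ format of [4], with $L=I$, $F=I+E_1W^HZ^H$ and $R=Z$. Whatever the sizes of the $A_j$, we have $\|W\|\le3$ and $\|M\|\le4$.

**Theorem 2.3.** We have $\det(\zeta I-M)=\det\Psi(\zeta)$. For $|\zeta|\le1/2$ the following hold.

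1. If $\Psi(\zeta)$ is invertible, then $\|(\zeta I-M)^{-1}\|\le2+24\|\Psi(\zeta)^{-1}\|$.
2. If $\|v\|=1$ and $\|(\zeta I-M)v\|\le\eta$, then the last block $x\in\mathbb C^k$ of $v$ satisfies $\|x\|\ge1/2$ and $\|\Phi(\zeta)x\|\le24\eta\|x\|$.

*Proof.* The determinant identity holds for every block companion matrix. Put $S=(\zeta I-Z)^{-1}$. Since $Z$ is unitary, $\|S\|\le2$. With $U=[\zeta^{p-1}I_k,\dots,\zeta I_k,I_k]^T$, direct multiplication gives
$$(\zeta I-Z)U=(\zeta^p-1)E_1,\qquad(\zeta I-M)U=E_1\Psi(\zeta).$$
It follows that $I-W^HSE_1=\Psi(\zeta)/(\zeta^p-1)$. The Woodbury formula then reads
$$(\zeta I-M)^{-1}=S+(\zeta^p-1)\,SE_1\Psi(\zeta)^{-1}W^HS,$$
which proves Property 1.

For Property 2 put $r=(\zeta I-M)v$ and $y=W^Hv/(\zeta^p-1)$. From $(\zeta I-Z)v=r+E_1W^Hv$ we get
$$v=Sr+Uy.$$
Multiplying by $\zeta I-M$ gives $\Psi(\zeta)y=W^HSr$, which has norm at most $6\eta$. Moreover $\|x-y\|\le2\eta$ and $\|U\|\le2/\sqrt3$. Therefore
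$$\|x\|\ge\tfrac{\sqrt3}{2}(1-2\eta)-2\eta\ge\tfrac12 .$$
Since $\|\Psi(\zeta)\|\le1$, we have $\|\Psi(\zeta)x\|\le8\eta$. By (2.5), $\|\Phi(\zeta)x\|\le12\eta\le24\eta\|x\|$. ∎

## 3. Small Random Modifications of Matrix Polynomials

Theorem 2.3 is useful where $\widehat P$ is not too close to singular. We now arrange that this holds everywhere except near the eigenvalues.

We call $G=(X+X^T)/\sqrt2$ a *Gaussian symmetric matrix* if $X$ has independent standard real Gaussian entries. Its distribution is invariant under real orthogonal similarity.

**Lemma 3.1.** There is an absolute constant $C_0\ge1$ with the following property. If $A\in\mathbb C^{k\times k}$ is arbitrary, $\beta\in\mathbb C\setminus\{0\}$, and $G$ is Gaussian symmetric, then
$$\mathbb E\,\|(A+\beta G)^{-1}\|^{1/2}\le C_0k^2|\beta|^{-1/2}.$$

*Proof.* By scaling we may take $\beta=1$. Almost surely all principal submatrices of $T=A+G$ are invertible. Put $Y=T^{-1}$. It suffices to bound $\mathbb E|Y_{ab}|^{1/2}$ by an absolute constant for all $a,b$.

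Taking a Schur complement gives $Y_{aa}=1/(G_{aa}+\alpha)$, with $\alpha\in\mathbb C$ independent of $G_{aa}$. The variable $G_{aa}$ is real and has bounded density, so $\mathbb E|Y_{aa}|^{1/2}=O(1)$.

By orthogonal invariance the same bound holds for $v^TYv$, for every real unit vector $v$. Taking $v=(e_a+e_b)/\sqrt2$ with $a\ne b$ bounds the moment of order $1/2$ of $Y^+=(Y_{ab}+Y_{ba})/2$.

It remains to treat $Y^-=(Y_{ab}-Y_{ba})/2$. Let $T'$ be $T$ without row and column $a$. Jacobi's identity for complementary minors gives
$$Y_{aa}Y_{bb}-Y_{ab}Y_{ba}=Y_{aa}\,(T'^{-1})_{bb}.$$
Consequently
$$(Y^-)^2=Y_{aa}(T'^{-1})_{bb}-Y_{aa}Y_{bb}+(Y^+)^2.$$
The bound for diagonal entries also applies to $T'^{-1}$. By the Cauchy–Schwarz inequality each term on the right has a bounded moment of order $1/4$. Hence $\mathbb E|Y^-|^{1/2}=O(1)$. ∎

Fix $0<\varepsilon,\delta<1/2$, and set
$$\widehat A_j=A_j+\gamma a_j\theta_jG_j,\qquad\gamma=\frac{\varepsilon\delta}{32N\sqrt k}. \tag{3.1}$$
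The $G_j$ are Gaussian symmetric matrices, chosen in one of two ways.

- *Independent form.* The $G_j$ are independent and $|\theta_j|=1$. The choice $\theta_j=1$ preserves real, symmetric and Hermitian coefficients. The choice $\theta_j=\mathrm i^{\,j}$ preserves $*$-even polynomials, for which $A_j^H=(-1)^jA_j$.
- *Tied form.* If $A_{d-j}=A_j^T$ for all $j$, or $A_{d-j}=A_j^H$ for all $j$, take $a_{d-j}=a_j$, $\theta_j=1$ and $G_{d-j}=G_j$. The matrices $G_j$ with $j\le d/2$ are independent. This preserves the palindromic structure.

We also set
$$\Gamma=\frac1\gamma\Big(\frac{8C_0(d+1)k^2}{\delta}\Big)^2,\qquad D=\lceil\log(8\Gamma)\rceil,\qquad\sigma=\frac{\delta}{400dN^2},\qquad
B=\frac1{\gamma\sigma^4}\Big(\frac{8C_1dDk^2}{\delta}\Big)^2,$$
where $C_1\ge1$ is the absolute constant in the next proof.

**Theorem 3.2.** With probability at least $1-3\delta/8$ the following hold.

1. $\|\widehat A_j-A_j\|\le\frac\varepsilon2\|A_j\|$ for every $j$.
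2. $\widehat P$ has exactly $N$ finite nonzero eigenvalues, counted with multiplicity. Their logarithms form a multiset $\Sigma$ whose real parts lie within distance $D$ of the breakpoints.
3. If $\operatorname{Re}s$ is within distance $D+2$ of a breakpoint and $\operatorname{dist}(s,\Sigma)\ge\sigma$, then
$$t(s)\,\|\widehat P(e^s)^{-1}\|\le B.$$

*Proof.* We have $\mathbb E\|G_j\|_F^2\le2k^2$. By Markov's inequality, all $\|G_j\|\le4N/\delta$ except with probability $\delta/8$. Together with (2.1), this gives Property 1 and $\|\widehat A_j\|\le2a_j$.

By Lemma 3.1, except with probability $\delta/8$, we have $\|\widehat A_j^{-1}\|\le\Gamma/a_j$ whenever $a_j>0$. In particular $\widehat A_0$ and $\widehat A_d$ are invertible, which gives the number of eigenvalues.

Suppose that $\rho=\operatorname{Re}s$ is at distance at least $D$ from all breakpoints, and let $\mu$ be the slope there. Then $a_\mu e^{\mu\rho}=t(s)$. Since $\varphi$ is affine on $[\rho-D,\rho+D]$, we also have $a_je^{j\rho}\le t(s)e^{-D|j-\mu|}$. Thus
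$$\sum_{j\ne\mu}\|\widehat A_j\|e^{j\rho}\le\frac{4e^{-D}}{1-e^{-D}}\,t(s)<\frac{t(s)}\Gamma\le\sigma_{\min}(\widehat A_\mu)\,e^{\mu\rho}.$$
So $\widehat P(e^s)$ is invertible, and Property 2 follows. This is the Pellet-type argument used in [16].

For Property 3, fix $z=e^s$ and an index $j$ with $a_j|z|^j=t(s)$. Condition on all the Gaussian matrices that are independent of $G_j$. Then $\widehat P(z)$ has the form $A+\beta G_j$. In the independent form, and in the tied form with $2j=d$, we have $|\beta|=\gamma t(s)$. In the remaining case $|\beta|=\gamma t(s)|1+z^{d-2j}|$.

The integral of $|1+re^{\mathrm i\theta}|^{-1/2}$ over $0\le\theta\le2\pi$ is bounded uniformly in $r>0$. Let $\mathcal D$ be the set where $\operatorname{Re}s$ is within distance $D+3$ of a breakpoint. Its projection on the real axis has length at most $8dD$. Lemma 3.1 and Fubini's theorem give
$$\mathbb E\int_{\mathcal D}\big(t(s)\|\widehat P(e^s)^{-1}\|\big)^{1/2}\,d\mathrm{Area}\le C_1dDk^2\gamma^{-1/2}.$$
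Except with probability $\delta/8$, the integral is therefore at most $\sigma^2B^{1/2}$.

Let $s$ be as in Property 3. The open disc of radius $\sigma$ about $s$ lies in $\mathcal D$ and does not meet $\Sigma$. On that disc $\|\widehat P(e^{s'})^{-1}\|^{1/2}$ is subharmonic in $s'$. Also $t(s)\le e\,t(s')$ there, because $d\sigma\le1$. The mean value inequality gives
$$\big(t(s)\|\widehat P(e^s)^{-1}\|\big)^{1/2}\le\frac{e^{1/2}}{\pi\sigma^2}\,\sigma^2B^{1/2}\le B^{1/2}.\qquad∎$$

The theorem asserts no gap between eigenvalues, and none will be needed. The bound $B$ is linear in $1/\varepsilon$ up to logarithmic factors. This is why the algorithm can run at essentially the target precision.

## 4. The Algorithm

The models are passed to an ordinary, normwise stable eigensolver.

**Definition 4.1.** Given $M$ and $\eta$, a *local solver* returns numbers $\zeta_i$ and unit vectors $v_i$ such that:

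- the $\zeta_i$ are the eigenvalues, with multiplicity, of some $M+E$ with $\|E\|\le\eta$;
- $\|(\zeta_iI-M)v_i\|\le\eta$ for every $i$.

If the solver is randomized, we require that all its calls succeed together with probability at least $1-\delta/2$.

Let $\eta=2^{-p}$ be the largest power of two not exceeding $1/(100\kappa B)$. Put $\ell=\log(N/(\varepsilon\delta))$. The definitions in Section 3 give
$$D=O(\ell),\qquad \eta\ge\varepsilon\Big(\frac{\delta}{N\ell}\Big)^{O(1)},\qquad \max(28,\log d)\le p=O(\ell). \tag{4.1}$$

The algorithm has four steps.

1. (*Regularization*) Compute the numbers $a_j$, the breakpoints of $\varphi$, and the polynomial $\widehat P$ in (3.1).
2. (*Tiling*) Draw $\xi$ and $\vartheta$ independently and uniformly from the multiples of a fixed power of two, between $\sigma/20$ and $\sigma/10$, in $[0,1)$. Construct the tiles of Definition 2.1.
3. (*Embedding*) For every tile, form the model $M$ of $\widehat P$.
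4. (*Local solution and selection*) Apply the local solver to every model. Keep $\zeta_i$ only if $|\zeta_i|\le1/2$ and $s_0+2h\zeta_i$ lies in the tile. Return $\widetilde\lambda=\exp(s_0+2h\zeta_i)$ and the last block $\widetilde x$ of $v_i$.

By Lemma 2.2 there are $O(d\ell)$ tiles. Steps 1–3 cost $O(dk^2\ell^3)$ operations. The cost of Step 4 depends on the local solver.

1. The Hessenberg reduction of [4] followed by the structured QR iteration of [5] finds the eigenvalues of a model in $O(p^2k^3)$ operations. The total for the eigenvalues is $O(dk^3\ell^3)$.
2. The dense QR algorithm also gives the vectors, for a total of $O(dk^3\ell^4)$. It meets Definition 4.1 when $u\le\eta/(pk)^{O(1)}$. This estimate and the preceding one make the customary assumption of a bounded number of QR iterations per eigenvalue.
3. An unconditional bound follows from [3, Theorem 1.6]. For a matrix $M$ of order $n$ and norm at most one, and a tolerance $\tau$, that algorithm returns $V$ and a diagonal $\Lambda$ with
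$$\|M-V\Lambda V^{-1}\|\le\tau,\qquad\|V\|\|V^{-1}\|\le32n^{2.5}/\tau,$$
with probability at least $1-14/n$. It uses $O(n^\omega\log^2(n/\tau))$ operations with $O(\log^4(n/\tau)\log n)$ bits, where $\omega$ is any exponent attained by stable matrix multiplication.

   Apply it to $M/4$ with $\tau=\eta/(16n)$, where $n=pk\ge28$. Check the residual in the Frobenius norm, using the inversion algorithm of [9], and repeat up to $O(\ell)$ times. This gives a local solver. The whole algorithm then takes $dk^\omega\ell^{O(1)}$ operations on numbers with $\ell^{O(1)}$-bit mantissas.

## 5. Backward Error Results

We measure the output in three ways.

1. The *backward error of each pair* is $\operatorname{be}(\widetilde\lambda,\widetilde x)$.
2. The *mixed error* compares all computed eigenvalues with the exact eigenvalues of one polynomial whose coefficients are relatively close to the $A_j$. For scalar polynomials this notion is studied in [14, 18].
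3. The *min-max backward error* [20] asks for one polynomial whose spectrum is exactly the computed one. The change in $A_j$ is measured against
$$w_j=\inf_{r>0}\ \max_l\|A_l\|r^{l-j},$$
the least log-concave majorant of the sequence $\|A_j\|$.

In the third measure $w_j$ cannot be replaced by $\|A_j\|$. For example, the roots of a polynomial $az^3+b$, with $ab\ne0$, are never all floating point numbers.

For $Q=\sum_jQ_jz^j$ write $\|Q\|_w=\max_j\|Q_j\|/w_j$. The next lemma passes from the second measure to the third, with no assumption on conditioning. The scalar implication is in [18]. The proof combines a Brauer-type shift [6] with the two-way division of Peters and Wilkinson [17].

**Lemma 5.1.** Let $Q$ have degree at most $d$, let $\lambda\ne0$ satisfy $\det Q(\lambda)=0$, and let $\widetilde\lambda\in\mathbb C$. There is a polynomial $\widetilde Q$ of degree at most $d$ such that
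$$\det\widetilde Q(z)=\frac{z-\widetilde\lambda}{z-\lambda}\det Q(z),\qquad
\|\widetilde Q-Q\|_w\le d\,\frac{|\widetilde\lambda-\lambda|}{|\lambda|}\,\|Q\|_w .$$

*Proof.* Choose a unit vector $y$ with $y^HQ(\lambda)=0$. Then $q(z)=y^HQ(z)/(z-\lambda)$ is a row of polynomials of degree less than $d$. Put
$$\widetilde Q(z)=Q(z)+(\lambda-\widetilde\lambda)\,y\,q(z)=\Big(I+\frac{\lambda-\widetilde\lambda}{z-\lambda}\,yy^H\Big)Q(z).$$
The determinant identity follows.

The coefficients of $q$ have the two expressions
$$q_j=\sum_{l>j}y^HQ_l\lambda^{l-j-1}=-\sum_{l\le j}y^HQ_l\lambda^{l-j-1}.$$
The sequence $w_l|\lambda|^l$ is log-concave. It is therefore bounded by its $j$th term either for all $l>j$ or for all $l\le j$. The corresponding sum has at most $d$ terms, and so $\|q_j\|\le d\,\|Q\|_w\,w_j/|\lambda|$. ∎

**Theorem 5.2.** There is an absolute constant $c$ with the following property. Let $P$ be any $k\times k$ matrix polynomial of degree $d\ge1$ with $A_0,A_d\ne0$. Let $0<\varepsilon,\delta<1/2$, and run the algorithm of Section 4 with a local solver and with
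$$u\le\varepsilon\Big(\frac{\delta}{N\ell}\Big)^{c}.$$
With probability at least $1-\delta$ it returns exactly $N$ pairs $(\widetilde\lambda_i,\widetilde x_i)$, and the following hold.

1. $\operatorname{be}(\widetilde\lambda_i,\widetilde x_i)\le\varepsilon$ for every $i$.
2. The polynomial $\widehat P$ satisfies $\|\widehat A_j-A_j\|\le\varepsilon\|A_j\|$ for every $j$. Its $N$ eigenvalues can be ordered so that
$$|\widetilde\lambda_i-\lambda_i|\le\frac{\delta}{4dN}\,|\lambda_i|,\qquad 1\le i\le N.$$
If $P$ is real, symmetric, Hermitian, $*$-even, $T$-palindromic or $*$-palindromic, then $\widehat P$ can be taken with the same structure.
3. There is a regular polynomial $\widetilde P=\sum_{j\le d}\widetilde A_jz^j$ whose eigenvalues are exactly $\widetilde\lambda_1,\dots,\widetilde\lambda_N$, and
$$\|\widetilde A_j-A_j\|\le\tfrac12(\varepsilon+\delta)\,w_j,\qquad 0\le j\le d.$$

*Proof.* By (4.1), for large enough $c$ the models are computed to the accuracy required in Section 2.2. Assume that the conclusions of Theorem 3.2 hold and that all calls to the local solver succeed.

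All tile edges lie on the lines of the finest possible tiling. The vertical lines have spacing at least $1/(2d)$, and the horizontal lines have spacing at least $\pi/(8d)$. Their offsets are independent of $\Sigma$. A given point is within distance $2\sigma$ of one of these lines with probability at most $40d\sigma$. Except with probability $40dN\sigma\le\delta/10$, every point of $\Sigma$ is thus at distance greater than $2\sigma$ from them. Assume this too. The total failure probability is at most $3\delta/8+\delta/2+\delta/10<\delta$.

Let $\mathcal U$ be the union of the closed discs of radius $\sigma$ centred at the points of $\Sigma$. By Theorem 3.2(2) the tiles cover $\Sigma$. Each connected component of $\mathcal U$ therefore lies in the interior of a single tile. Its diameter is at most $2N\sigma$.

Fix a tile, and let $|\zeta|\le1/2$ correspond to a point $s$ with $\operatorname{dist}(s,\Sigma)\ge\sigma$. Then $\operatorname{Re}s$ is within distance $D+2$ of a breakpoint. By (2.3) and Theorem 3.2(3),
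$$\|\Phi(\zeta)^{-1}\|\le\kappa B\le\frac1{100\eta}.$$
By (2.5), the matrix $\Phi+\tau(\Psi-\Phi)$ is invertible at $\zeta$ for all $0\le\tau\le1$, and $\|\Psi(\zeta)^{-1}\|\le2\kappa B$. Theorem 2.3(1) now gives
$$\|(\zeta I-M)^{-1}\|\le50\kappa B\le\frac1{2\eta}.$$
Hence $\zeta I-M-\tau E$ is also invertible for all $0\le\tau\le1$.

These two homotopies connect $\det\Phi$ to $\det\Psi=\det(\zeta I-M)$, and then to $\det(\zeta I-M-E)$. During them no zero crosses the boundary of a component of $\mathcal U$ in the tile. Each such component therefore contains equally many computed eigenvalues and points of $\Sigma$. There are no other computed eigenvalues in the tile.

Every computed eigenvalue with $|\zeta|\le1/2$ corresponds to a point of $\mathcal U$. That point is more than $\sigma$ from all tile edges, so rounding does not affect the selection in Step 4. Exactly $N$ pairs are returned. Matching them with $\Sigma$ inside each component, and allowing for the rounding of the exponential, gives
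$$\frac{|\widetilde\lambda_i-\lambda_i|}{|\lambda_i|}\le4N\sigma\le\frac{\delta}{4dN}.$$
With Theorem 3.2(1) and the choices following (3.1), this proves Property 2.

Next let $(\zeta,v)$ be a selected pair, let $x$ be the last block of $v$, and put $\lambda=e^s$ with $s=s_0+2h\zeta$. Theorem 2.3(2), together with (2.3) and (2.1), gives
$$\|\widehat P(\lambda)x\|\le24\kappa\eta\,t(s)\|x\|\le\frac{\sqrt k}{B}\,\|x\|\sum_j|\lambda|^j\|A_j\|.$$
Since $B\ge1/\gamma$, we have $\sqrt k/B\le\varepsilon/64$. Replacing $\widehat P$ by $P$ adds at most $\varepsilon/2$ to the backward error. Rounding $\lambda$ adds $O(du)\le\varepsilon/4$. This proves Property 1.

Finally, apply Lemma 5.1 to $\widehat P$ once for each of its $N$ eigenvalues. Each step changes the current polynomial by at most $\delta/(4N)$ times its $w$-norm. Since $\|\widehat P\|_w\le5/4$, the total change is at most
$$\tfrac54\big(e^{\delta/4}-1\big)\le\delta/2 .$$
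The resulting determinant is a nonzero multiple of $\prod_i(z-\widetilde\lambda_i)$. Adding $\|\widehat P-P\|_w\le\varepsilon/2$ proves Property 3. ∎

Two choices of $\delta$ are of particular interest.

- For $\delta=1/(100N)$, the theorem gives a complete set of pairs with $\operatorname{be}\le u\cdot\operatorname{poly}(N,\log u^{-1})$. With QR as the local solver, no extra precision is used.
- For $\delta=\varepsilon$, all three errors are at most $\varepsilon$. This requires $O(\log(N/\varepsilon))$-bit mantissas, however widely the norms $\|A_j\|$ are spread.

## 6. Conclusions and Future Work

We have shown that polynomial eigenvalue problems of any degree can be solved with small coefficientwise backward errors, with no hypothesis on scaling or conditioning. The problem reduces to a nearly linear number of small unitary plus low-rank eigenproblems, for which normwise stability is enough.

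The result is theoretical. The constants are far from optimal, and we report no numerical experiments. The algorithm is randomized, and the unconditional local solver of [3] needs polylogarithmic precision. Recent work on deterministic regularization and on logarithmic precision for the standard eigenvalue problem [7, 8] may help with both points. We have not proved the assumption on the QZ algorithm made in [20]; the method avoids it. It remains open whether a small min-max backward error can be reached without a constant factor more digits, and whether the polynomial in Theorem 5.2(3) can keep the structure of $P$.
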